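\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\df}{:=}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lyap}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}_c^\infty(\mathbb{R}^d)}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[A short proof of asymptotic optimality]
{A short proof of asymptotic optimality for the ergodic control of
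many-server queues with cross-trained servers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas proved that the optimal long run average cost of a many-server network
with cross-trained servers converges, in the Halfin--Whitt regime, to the value
of a diffusion control problem with a state dependent action space. We give a
short, self-contained proof of this theorem. The queueing and diffusion problems
are compared, by the same argument, with one linear program. The proof needs no
Hamilton--Jacobi--Bellman equation and no ergodic theory of diffusions. Its
analytic input is the heat kernel and the Poincar\'e inequality on a ball.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

We study a Markovian network of $d$ customer classes and $d$ pools, with $n$
servers in each pool. Pool $i$ is dedicated to class $i$, which loads it
critically, and its idle servers may be lent to other classes. Waiting customers
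may abandon. The scheduler decides how to lend and pays the long run average of a
convex function of the scaled queue lengths. Biswas \cite[Theorem~2.1]{B} showed
that the optimal cost converges, as $n\to\infty$, to the value of an ergodic
control problem for a diffusion. This result is Theorem~\ref{T-main} below, and
our purpose is to give it a simpler proof.

\smallskip
{\bf Literature review:}\, Arapostathis, Biswas and Pang \cite{ABP} proved the
corresponding theorem for a single pool. They obtain the lower bound from mean
empirical measures, and the upper bound by discretizing a continuous, nearly
optimal control of the diffusion. This scheme is followed in \cite{B} and, for
general parallel server networks, in \cite{AP}. We follow it too.
The passage from empirical measures to a linear program is classical
\cite[Chapter~3]{ABG}. The drift computation in Lemma~\ref{L-gen} and the
rounding of a feedback in Theorem~\ref{T-upper} come from \cite{B}, and the
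diagonal choice of time horizons in Lemma~\ref{L-limit} appears in \cite{AP}.

The difficult step in this scheme is to produce the continuous control. In
\cite[Theorem~4.2]{ABP} it comes out of a spatial truncation, for a fixed action
space. Closest to our treatment is that of Pradhan and Y\"uksel \cite{PY}, who
smooth an optimal control, again for a fixed action space, and then appeal to the
continuity of the ergodic cost in the Borkar topology. Both rest on the theory of
controlled diffusions in \cite{ABG}.

\smallskip
{\bf Motivation and comparison:}\, In \cite{B} the action space varies with the
state, and the continuous control is extracted from a Hamilton--Jacobi--Bellman
(HJB) equation with a strictly convex perturbation of the cost. This requires
continuity of the minimizer, H\"older estimates for the Hamiltonian, quasilinear
Dirichlet problems, Sobolev estimates and a vanishing discount limit. The lower
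bound there uses strong solutions for measurable drifts, the identification of
invariant measures, and the ergodic theorem. We need none of these, for three
reasons.
\begin{itemize}
\item We take as the control the \emph{number} of lent servers rather than their
fraction. The constraints are then linear on each orthant, so a feasible feedback
is smoothed by an ordinary convolution.
\item We treat the diffusion as the system $n=\infty$. One compactness lemma then
gives the upper and lower bounds for the network and for the diffusion. No
process with a discontinuous feedback has to be constructed.
\item To show that smoothing barely changes the cost we need only an $L^p$ bound
and uniqueness for the linear stationary Fokker--Planck equation. Both are proved
by calculus in Lemma~\ref{L-FP}.
\end{itemize}
The statement of Lemma~\ref{L-FP} is known in much greater generality
\cite{ABR,BKRS}. Our proof of it combines three familiar devices: mollifying the
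equation \cite{BR}, computing with the ratio of two solutions \cite{MMP}, and a
logarithmic energy estimate (\cite[Theorem~8.1]{GT}, \cite{DV}). No result from
these works is assumed. The HJB characterization \cite[Theorem~3.1]{B} is a
separate statement, which we neither use nor reprove.

\smallskip
{\bf Notations:}\, We write $\abs{\cdot}$ for the Euclidean norm of a vector or
matrix, $e_i$ for the unit vectors, $a^\pm=\max\{\pm a,0\}$,
$\jx=(1+\abs{x}^2)^{1/2}$ and $\pi(g)=\int g\,\D\pi$. The ball of radius $R$
about the origin is $\B_R$. We fix a smooth, even probability density $\theta$
supported in $\B_1$ and put $\theta_\eps=\eps^{-d}\theta(\cdot/\eps)$. We also fix
$\chi\in\Cc$ with $0\le\chi\le1$ and $\chi=1$ on $\B_1$. The letter $C$ stands for
constants that may differ between occurrences.

Section~\ref{S-main} describes the model and states the theorem.
Section~\ref{S-LP} introduces the linear program and states an approximation
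result for it, which is proved in Section~\ref{S-density}. The lower and upper
bounds follow in Section~\ref{S-opt}.

\section{Setting and main result}\label{S-main}

In the $n$-th network, class $i$ arrives at rate $\lambda^n_i$. It is served at
rate $\mu^n_i$ in pool $i$ and at rate $\mu^n_{ij}$ in pool $j\ne i$, and each of
its waiting customers abandons at rate $\gamma^n_i$.

\smallskip
\emph{The Halfin--Whitt Regime.}
We assume that, as $n\to\infty$,
\begin{equation}\label{HW}
\begin{gathered}
\frac{\lambda^n_i}{n}\to\lambda_i>0,\qquad \mu^n_i\to\mu_i=\lambda_i,\qquad
\mu^n_{ij}\to\mu_{ij}\ge0,\qquad \gamma^n_i\to\gamma_i>0,\\
\ell^n_i\df\frac{\lambda^n_i-n\mu^n_i}{\sqrt n}\to\ell_i\in\R .
\end{gathered}
\end{equation}
These conditions follow from those of \cite[(2.1)]{B}.

\smallskip
\emph{State Descriptors.}
Let $X^n_i$ be the number of class $i$ customers present. Of these,
$X^n_i\wedge n$ are in pool $i$, a number $Z^n_{ij}$ are in pool $j\neq i$, and
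the remaining $Q^n_i$ are waiting. We put $Z^n_{ii}=0$, and scale by
\[
\hat X^n_i=\frac{X^n_i-n}{\sqrt n},\qquad \hat Z^n=\frac{Z^n}{\sqrt n},\qquad
\hat Q^n=\frac{Q^n}{\sqrt n}.
\]
The initial state is deterministic. Only surplus customers are moved and only
idle servers are lent. In other words $\hat Z^n\in K(\hat X^n)$, where
\begin{equation}\label{K}
K(x)\df\Bigl\{z\in\R^{d\times d}_+:\ z_{ii}=0,\ \ \sum_j z_{ij}\le x_i^+,\ \
\sum_i z_{ij}\le x_j^-\ \text{ for all } i,j\Bigr\}.
\end{equation}
The set $K(x)$ is compact and convex, and it is stable under decreasing any entry
towards $0$. The set $E\df\{(x,z):z\in K(x)\}$ is closed, and $\abs z\le C\abs x$
on $E$. We have $\hat Q^n=q(\hat X^n,\hat Z^n)$ with
$q_i(x,z)\df x_i^+-\sum_jz_{ij}$. Define
\begin{equation}\label{b}
b_i(x,z)\df\ell_i+\mu_ix_i^--\sum_{j\ne i}\mu_{ij}z_{ij}-\gamma_iq_i(x,z),
\end{equation}
and define $b^n$ by the same formula with the parameters of the $n$-th network.

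\smallskip
\emph{Scheduling Control.}
Arrivals, services and abandonments are generated by independent Poisson clocks,
run at the rates above. As in \cite[Section~2]{B}, a policy $Z^n$ is
\emph{admissible} if it obeys \eqref{K}, is adapted to the history of the network,
and is non-anticipative: the future increments of the clocks are independent of
that history and have their original laws. Every feasible stationary Markov
policy is admissible.

Class $i$ departs at the total rate
$\mu^n_i(X^n_i\wedge n)+\sum_{j\ne i}\mu^n_{ij}Z^n_{ij}+\gamma^n_iQ^n_i$, which
equals $\lambda^n_i-\sqrt n\,b^n_i(\hat X^n,\hat Z^n)$. Hence the controlled
generator of $\hat X^n$ is
\begin{equation}\label{Ln}
\begin{split}
L^nf(x,z)\df{}&\sum_i\lambda^n_i
\Bigl[f\bigl(x+\tfrac{e_i}{\sqrt n}\bigr)-2f(x)
+f\bigl(x-\tfrac{e_i}{\sqrt n}\bigr)\Bigr]\\
&+\sum_i b^n_i(x,z)\,\sqrt n\Bigl[f(x)-f\bigl(x-\tfrac{e_i}{\sqrt n}\bigr)\Bigr].
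\end{split}
\end{equation}
We use this formula on all of $E$. Admissibility enters only through Dynkin's
formula for $L^n$.

\subsection{Control problem formulation}

\subsubsection{The cost minimization problem}
The running cost $r\colon\Rd_+\to\R_+$ is convex and satisfies
\begin{equation}\label{cost}
r(y)\le C(1+\abs y^m)\qquad\text{for some } m\ge1 .
\end{equation}
In \cite{B} it is taken to be locally Lipschitz. We argue with a continuous $r$,
and show in Remark~\ref{R-cont} that even this can be dropped. The function
$\tilde r(x,z)\df r(q(x,z))$ is continuous on $E$, convex in $z$, and at most
$C\jx^m$. The cost of a state--control process $(X,Z)$ with values in $E$ is
\begin{equation}\label{J}
J(X,Z)\df\limsup_{T\to\infty}\frac1T\,
\Exp\int_0^T\tilde r\bigl(X(t),Z(t)\bigr)\,\D t .
\end{equation}
The value $\widehat V^n(\hat X^n(0))$ is the infimum of $J(\hat X^n,\hat Z^n)$
over admissible policies.

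\subsubsection{The limiting controlled diffusion}
Let $W$ be a standard Brownian motion in $\Rd$, and let
$\Sigma\Sigma^{\mathsf T}=\diag(2\lambda_1,\dots,2\lambda_d)$. Consider
\begin{equation}\label{SDE}
\D X(t)=b\bigl(X(t),Z(t)\bigr)\,\D t+\Sigma\,\D W(t),\qquad X(0)=x .
\end{equation}
A jointly measurable, non-anticipative control $Z$ is \emph{admissible} if
\eqref{SDE} has a strong solution with $Z(t)\in K(X(t))$. Let $\varrho_*(x)$ be
the infimum of $J(X,Z)$ over admissible controls. The generator is
\[
Lf(x,z)\df\sum_i\lambda_i\,\partial_{ii}f(x)+b(x,z)\cdot\nabla f(x).
\]
In \cite{B} the control is a matrix $u\ge0$ with zero diagonal,
$\sum_iu_{ij}\le1$ and $\sum_ju_{ij}x_j^-\le x_i^+$. The map
$z_{ij}=u_{ij}x_j^-$ sends these matrices onto $K(x)$, and has the Borel right
inverse $u_{ij}=z_{ij}/x_j^-$ (with $0/0=0$). It preserves the drift and the
cost, so $\varrho_*(x)$ is the value defined in \cite{B}.

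\begin{theorem}\label{T-main}
Assume \eqref{HW} and \eqref{cost}, with $r$ convex. Then $\varrho_*(x)$ is a
finite constant $\varrho_*$, independent of $x$, and
\[
\lim_{n\to\infty}\widehat V^n(\hat X^n(0))=\varrho_*
\]
for every sequence of initial states, in particular when $\hat X^n(0)\to x$.
\end{theorem}

\section{Uniform stability and a linear program}\label{S-LP}

From now on \emph{system $n$} means the scaled network if $n<\infty$, and the
diffusion \eqref{SDE} if $n=\infty$. We put $L^\infty\df L$ and
$\Lyap(x)\df\jx^{m+1}$.

\begin{lemma}\label{L-gen}
\textup{(a)} Let $f$ be smooth, with derivatives of orders $1,2,3$ bounded by
$C\jx^m$. Then $\abs{L^nf-Lf}\le\eps_n\Lyap$ on $E$, for some constants
$\eps_n\to\eps_\infty=0$.

\textup{(b)} There are $\kappa,c_0>0$ and $n_0$ such that
$L^n\Lyap\le\kappa(c_0-\Lyap)$ on $E$ for $n_0\le n\le\infty$.
\end{lemma}

\begin{proof}
(a) By Taylor's formula, the two brackets in \eqref{Ln}, multiplied by $n$ and
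$\sqrt n$ respectively, equal $\partial_{ii}f$ and $\partial_if$ up to errors
$O(n^{-1/2}\jx^m)$. It remains to note that $\lambda^n_i/n\to\lambda_i$, that
$\abs b\le C\jx$ on $E$, and that $\sup_E\abs{b^n-b}/\jx\to0$.

(b) On $E$ we have $0\le q_i\le x_i^+$, and $z_{ij}=0$ unless $x_i>0$. Therefore
\[
x\cdot b(x,z)\le\ell\cdot x-\sum_i\mu_i(x_i^-)^2-\sum_i\gamma_iq_i^2 .
\]
Also $\sum_ix_i^+=\sum_iq_i+\sum_{i,j}z_{ij}\le\sum_iq_i+\sum_jx_j^-$. Together
these give $x\cdot b\le C-C^{-1}\abs x^2$. Consequently
\[
L\Lyap=(m+1)\jx^{m-1}\,x\cdot b+O(\jx^{m-1})\le C-2\kappa\Lyap
\]
for some $\kappa>0$. Now apply (a) with $f=\Lyap$.
\end{proof}

Let $\cG$ be the set of probability measures $\pi$ on $E$ such that
\[
\pi(\Lyap)\le c_0\qquad\text{and}\qquad \pi(Lf)=0\quad\text{for all } f\in\Cc ,
\]
and define
\begin{equation}\label{LP}
\varrho\df\inf_{\pi\in\cG}\pi(\tilde r).
\end{equation}
We shall show that $\varrho_*(x)$ and $\lim_n\widehat V^n$ are both equal to
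$\varrho$.

A \emph{feedback} is a Borel map $v$ with $v(x)\in K(x)$ for every $x\in\Rd$. Let
$\cG_v$ consist of those $\pi\in\cG$ that are carried by the graph of $v$. The
next theorem takes the place of the HJB equation.

\begin{theorem}\label{T-approx}
For every $\pi\in\cG$ there are locally Lipschitz feedbacks $v_k$, $k\ge1$, such
that
\[
\limsup_{k\to\infty}\pi_k(\tilde r)\le\pi(\tilde r)
\qquad\text{for every choice of } \pi_k\in\cG_{v_k}.
\]
\end{theorem}

\section{Stationary densities and related results}\label{S-density}

This section proves Theorem~\ref{T-approx}. Given a Borel vector field $\beta$,
we call a probability measure $\nu$ on $\Rd$ \emph{$\beta$-stationary} if it has
a finite second moment and
\begin{equation}\label{FP}
\nu\Bigl(\sum_i\lambda_i\,\partial_{ii}f+\beta\cdot\nabla f\Bigr)=0
\qquad\text{for all } f\in\Cc .
\end{equation}

\begin{lemma}\label{L-FP}
Suppose that $\abs{\beta(x)}\le C\jx$, and let $p=2d/(2d-1)$.

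\textup{(a)} Every $\beta$-stationary $\nu$ has a density $\rho$, and
$\norm\rho_{L^p}\le C'(1+\nu(\abs\beta))$, where $C'$ depends only on $d$ and the
$\lambda_i$.

\textup{(b)} There is at most one $\beta$-stationary measure.
\end{lemma}

\begin{proof}
After rescaling the coordinates we may assume that $\lambda_i=1$ for all $i$.

(a) Let $\Gamma_t$ be the kernel of $e^{t\Delta}$. For $g\in\Cc$ put
$f=\int_0^\infty e^{-t}\,\Gamma_t*g\,\D t$, so that $f-\Delta f=g$. By scaling,
$\norm{\Gamma_t}_{L^p}=Ct^{-1/4}$ and $\norm{\nabla\Gamma_t}_{L^p}=Ct^{-3/4}$.
H\"older's inequality thus gives $\abs f+\abs{\nabla f}\le C'\norm g_{L^{2d}}$.
Since $f$ and its derivatives are bounded, \eqref{FP} holds for $f$: apply it to
$f\chi(\cdot/R)$ and let $R\to\infty$. Therefore
\[
\abs{\nu(g)}=\abs{\nu(f+\beta\cdot\nabla f)}
\le C'\bigl(1+\nu(\abs\beta)\bigr)\norm g_{L^{2d}},
\]
and (a) follows by duality.

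(b) Let $\rho_1,\rho_2$ be two stationary densities. With
$\phi(x)=e^{-\abs x^2/2}$, set
\[
w=\rho_1-\rho_2,\qquad M=\rho_1+\rho_2+\phi,\qquad
F=\beta w,\qquad G=\beta(\rho_1+\rho_2)+\nabla\phi .
\]
The Gaussian term makes $M$ locally bounded below. In the sense of distributions,
\begin{equation}\label{rel}
\dv(\nabla w-F)=\dv(\nabla M-G)=0,\qquad \abs w\le M,\qquad
\abs F+\abs G\le C\jx M .
\end{equation}
We shall show that $h\df w/M$ cannot take both signs, by bounding the gradient of
$\arsinh(h/\delta)$ uniformly in $\delta>0$.

For $0<\eps\le1$ let $w_\eps,M_\eps,F_\eps,G_\eps$ be the convolutions with
$\theta_\eps$. They are smooth and again satisfy \eqref{rel}, with $2C$ in place
of $C$. The fields $\Phi=\nabla w_\eps-F_\eps$ and $\Psi=\nabla M_\eps-G_\eps$ are
integrable and divergence free. Put $h_\eps=w_\eps/M_\eps\in[-1,1]$ and
$D_\eps=F_\eps-h_\eps G_\eps$. The quotient rule reads
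$\Phi-h_\eps\Psi=M_\eps\nabla h_\eps-D_\eps$. So the integrable field
\[
Y\df\tfrac2\delta\arctan(h_\eps/\delta)\,\Phi-\log(h_\eps^2+\delta^2)\,\Psi
\]
satisfies
\[
\dv Y=\frac{2\nabla h_\eps\cdot(M_\eps\nabla h_\eps-D_\eps)}{h_\eps^2+\delta^2}
\ \ge\ \frac{M_\eps\abs{\nabla h_\eps}^2-\abs{D_\eps}^2/M_\eps}{h_\eps^2+\delta^2}.
\]
Integrate against $\chi(\cdot/R)$ and let $R\to\infty$. The left side tends to
zero because $Y\in L^1$, and we get
\begin{equation}\label{energy}
\int M_\eps\,\bigl|\nabla\arsinh(h_\eps/\delta)\bigr|^2\,\D x
\le\int\frac{\abs{D_\eps}^2}{(h_\eps^2+\delta^2)M_\eps}\,\D x .
\end{equation}
Now let $\eps\to0$ with $\delta$ fixed. The integrand on the right is dominated
by $C\delta^{-2}(\jx^2M)*\theta_\eps$, which converges in $L^1$. Moreover
$D_\eps\to F-hG=h(\beta M-G)$ a.e. Hence the right side of \eqref{energy} tends to
\[
\int\frac{h^2}{h^2+\delta^2}\,\frac{\abs{\beta M-G}^2}{M}\,\D x
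\le C\int\jx^2M\,\D x<\infty ,
\]
and this bound does not depend on $\delta$. On any ball $\B_R$ the functions
$M_\eps$ have a common positive lower bound. The Poincar\'e inequality and
Fatou's lemma therefore give
\begin{equation}\label{osc}
\sup_{\delta>0}\int_{\B_R}\int_{\B_R}
\Bigl|\arsinh\frac{h(x)}\delta-\arsinh\frac{h(y)}\delta\Bigr|^2\,\D x\,\D y<\infty .
\end{equation}
If $h(x)>0>h(y)$, the integrand tends to infinity as $\delta\to0$. By
\eqref{osc} and Fatou's lemma, one of the sets $\{h>0\}$ and $\{h<0\}$ is null.
Since $\int w\,\D x=0$, it follows that $w=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-approx}]
\emph{Step 1: averaging.} Write $\pi(\D x,\D z)=\nu(\D x)\,\pi(\D z\,|\,x)$, and
let $v(x)$ be the mean of $\pi(\cdot\,|\,x)$. Then $v(x)\in K(x)$ for
$\nu$-a.e.\ $x$. Setting $v=0$ on the exceptional set makes $v$ a feedback. Since
$b$ is affine in $z$, the measure $\nu$ is $\beta$-stationary for
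$\beta(x)=b(x,v(x))$. Since $\tilde r$ is convex in $z$,
\begin{equation}\label{Jensen}
\int\tilde r(x,v(x))\,\nu(\D x)\le\pi(\tilde r).
\end{equation}

\emph{Step 2: smoothing.} Define the locally Lipschitz maps
\[
v_k(x)\df\min\Bigl\{1,\bigl(k\min_i\abs{x_i}-1\bigr)^+\Bigr\}\;(v*\theta_{1/k})(x).
\]
If the first factor is nonzero, the ball of radius $1/k$ about $x$ lies in a
single orthant. There the functions $y\mapsto y_i^\pm$ are linear, so convolution
with the even kernel $\theta_{1/k}$ leaves their values at $x$ unchanged.
Convolving the inequalities in \eqref{K} now shows that
$(v*\theta_{1/k})(x)\in K(x)$. Thus $v_k$ is a feedback. By Lebesgue's
differentiation theorem, $v_k\to v$ a.e.

\emph{Step 3: passing to the limit.} Let $\pi_k\in\cG_{v_k}$, and pass to a
subsequence along which $\pi_k(\tilde r)$ tends to its upper limit. The
$x$-marginal of $\pi_k$ is stationary for the drift $b(x,v_k(x))$, which is
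bounded by $C\jx$ uniformly in $k$. By Lemma~\ref{L-FP}(a), these marginals have
densities $\rho_k$ that are bounded in $L^p$. Along a further subsequence
$\rho_k\to\rho$ weakly in $L^p$, where $\rho\ge0$ and
$\int\Lyap\rho\,\D x\le c_0$. For every continuous $g$ on $E$ with
$\abs g\le C\jx^m$,
\begin{equation}\label{conv}
\pi_k(g)=\int g(x,v_k(x))\,\rho_k(x)\,\D x\ \longrightarrow\
\int g(x,v(x))\,\rho(x)\,\D x .
\end{equation}
Indeed, $g(\cdot,v_k)\to g(\cdot,v)$ in $L^{2d}(\B_R)$ by bounded convergence,
and the complement of $\B_R$ contributes at most $Cc_0/R$ to each integral.

Taking $g=1$ and $g=Lf$ in \eqref{conv} shows that $\rho\,\D x$ is
$\beta$-stationary. By Lemma~\ref{L-FP}(b) it equals $\nu$. Taking $g=\tilde r$
and using \eqref{Jensen} finishes the proof.
\end{proof}

\section{Asymptotic Optimality}\label{S-opt}

Both bounds come from the following lemma. It allows $n_l=\infty$, with the
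convention $1/\sqrt\infty=0$.

\begin{lemma}\label{L-limit}
Let $n_0\le n_l\le\infty$ and $n_l\to\infty$. Let $(X^l,Z^l)$ be an admissible
state--control process of system $n_l$, started at any point $x_l$. Then the
costs $J(X^l,Z^l)$ are finite, and along a subsequence they converge to
$\pi(\tilde r)$ for some $\pi\in\cG$. If in addition
$\abs{Z^l-v(X^l)}\le d/\sqrt{n_l}$ for a continuous feedback $v$, then
$\pi\in\cG_v$.
\end{lemma}

\begin{proof}
Define the mean empirical measures on $E$ by
\[
\xi_{l,T}(g)\df\frac1T\,\Exp\int_0^Tg\bigl(X^l(t),Z^l(t)\bigr)\,\D t .
\]
Apply Dynkin's formula to $\Lyap$, stopped at the exit time from $\B_R$, use
Lemma~\ref{L-gen}(b), and let $R\to\infty$. Then apply the formula to
$f\in\Cc$. This gives
\begin{equation}\label{Dynkin}
\xi_{l,T}(\Lyap)\le c_0+\frac{\Lyap(x_l)}{\kappa T},\qquad
\abs{\xi_{l,T}(L^{n_l}f)}\le\frac{2\sup\abs f}{T}.
\end{equation}
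In particular the costs are finite. By \eqref{J} we can choose
$T_l\ge l\,\Lyap(x_l)$ so that $\xi_l\df\xi_{l,T_l}$ satisfies
$\abs{\xi_l(\tilde r)-J(X^l,Z^l)}\le1/l$. Then $\limsup_l\xi_l(\Lyap)\le c_0$.

The sublevel sets of $\Lyap$ in $E$ are compact. So a subsequence of $\xi_l$
converges weakly to a probability measure $\pi$ on $E$ with $\pi(\Lyap)\le c_0$.
By uniform integrability, $\xi_l(g)\to\pi(g)$ for every continuous $g$ with
$\abs g\le C\jx^m$. This applies to $g=\tilde r$, and gives the convergence of the
costs. It also applies to $g=Lf$ with $f\in\Cc$. By \eqref{Dynkin} and
Lemma~\ref{L-gen}(a),
\[
\abs{\xi_l(Lf)}\le\frac{2\sup\abs f}{T_l}+\eps_{n_l}\,\xi_l(\Lyap)\to0 ,
\]
so $\pi\in\cG$. For the last assertion take $g(x,z)=\abs{z-v(x)}$.
\end{proof}

The control $Z\equiv0$ is admissible in every system. Hence $\cG$ is nonempty,
and $\varrho$, $\varrho_*(x)$ and, for $n\ge n_0$, $\widehat V^n$ are finite.

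\begin{theorem}\label{T-lower}
We have $\liminf_{n\to\infty}\widehat V^n(\hat X^n(0))\ge\varrho$, and
$\varrho_*(x)\ge\varrho$ for every $x$.
\end{theorem}

\begin{proof}
Take a sequence of $n$ realizing the lower limit, and policies whose costs are
within $1/n$ of optimal. By Lemma~\ref{L-limit} the lower limit equals
$\pi(\tilde r)$ for some $\pi\in\cG$, so it is at least $\varrho$. For the
diffusion, apply the lemma with $n_l=\infty$ and the same, arbitrary, admissible
control for all $l$.
\end{proof}

\begin{theorem}\label{T-upper}
We have $\limsup_{n\to\infty}\widehat V^n(\hat X^n(0))\le\varrho$, and
$\varrho_*(x)\le\varrho$ for every $x$.
\end{theorem}

\begin{proof}
Fix $\pi\in\cG$, and let $v_k$ be the feedbacks of Theorem~\ref{T-approx}. For
fixed $k$, use in the $n$-th network the stationary Markov policy
\[
Z^n_{ij}=\bigl\lfloor\sqrt n\,(v_k)_{ij}(\hat X^n)\bigr\rfloor .
\]
Rounding down preserves \eqref{K}, so this policy is admissible, and
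$\abs{\hat Z^n-v_k(\hat X^n)}\le d/\sqrt n$. Apply Lemma~\ref{L-limit} along a
sequence of $n$ realizing the upper limit of its costs. We obtain
$\pi_k\in\cG_{v_k}$ with
\[
\limsup_{n\to\infty}\widehat V^n(\hat X^n(0))
\le\limsup_{n\to\infty}J(\hat X^n,\hat Z^n)=\pi_k(\tilde r).
\]
For the diffusion use $Z=v_k(X)$. The drift $b(x,v_k(x))$ is locally Lipschitz
with linear growth, so \eqref{SDE} has a strong solution and the control is
admissible. Lemma~\ref{L-limit}, with $n_l=\infty$, gives $\pi_k'\in\cG_{v_k}$
with $\varrho_*(x)\le\pi_k'(\tilde r)$.

Letting $k\to\infty$ and using Theorem~\ref{T-approx}, we find that both
quantities are at most $\pi(\tilde r)$. Now take the infimum over $\pi\in\cG$.
\end{proof}

Theorems~\ref{T-lower} and~\ref{T-upper} together prove Theorem~\ref{T-main},
with $\varrho_*=\varrho$. The last proof also shows that, for every $\eps>0$,
rounding one locally Lipschitz feedback gives asymptotically $\eps$-optimal
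policies. Two remarks on the hypotheses follow.

\begin{remark}\label{R-cont}
A convex function on $\Rd_+$ may be discontinuous on the boundary.
Theorem~\ref{T-main} covers such $r$ as well. For $S\subset\{1,\dots,d\}$, let
$r_S$ be the lower semicontinuous envelope of the restriction of $r$ to the face
$\{y\in\Rd_+:y_i=0\text{ for }i\notin S\}$. Then $r_S$ is convex and continuous on
this face, satisfies $0\le r_S\le r$, and equals $r$ on its relative interior
\cite[Theorems~7.4 and~10.2]{R}. Put $\bar r(x,z)=r_S(q(x,z))$ with
$S=\{i:x_i>0\}$. This function is convex in $z$, and it is continuous at all
points of $E$ with $x_1\cdots x_d\ne0$. The other points form a null set for each
$\pi\in\cG$, by Step~1 of the proof of Theorem~\ref{T-approx} and
Lemma~\ref{L-FP}(a). So all the proofs apply to the cost $\bar r$. The lower
bounds carry over to $\tilde r$ because $\bar r\le\tilde r$. For the upper bounds
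replace $v_k$ by $(1-\frac1k)v_k$, which does not affect the proof of
Theorem~\ref{T-approx}. Under this feedback and its roundings we have $q_i>0$
whenever $x_i>0$, and hence $\bar r=\tilde r$.
\end{remark}

\begin{remark}
The variants in \cite[Remarks~5.1 and~5.2]{B} need no new argument. The cost
$\tilde r$ may be any nonnegative continuous function on $E$ that has polynomial
growth and is convex in $z$. Pool $j$ may be closed to class $i$ by adding the
condition $z_{ij}=0$ to \eqref{K}, since averaging, smoothing and rounding all
preserve it.
\end{remark}

\end{document}
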